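\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mprop}[theorem]{Main Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{tlemma}[theorem]{The Thinning Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\fin}{Fin}
\DeclareMathOperator{\ov}{ov}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\pw}{\mathcal P}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
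\newcommand{\AD}{\mathrm{AD}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}

\title[MAD families, $F_\sigma$ ideals, and complexity]{Maximal almost disjoint families, $F_\sigma$ ideals, and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the set of $F_\sigma$ ideals $\J$ which admit an infinite analytic $\J$-MAD family is $\bS^1_2$-complete. The lower bound persists for projective families under Projective Determinacy, and for arbitrary families under $\AD^+$. Hence no dichotomy of the usual kind decides which Borel ideals have definable MAD families, which answers a question of Bakke Haga, Schrittesser and T\"ornquist. The upper bound comes from a structure theorem: modulo an $F_\sigma$ ideal, the ideal generated by an infinite analytic MAD family is itself $F_\sigma$ on some positive set.
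\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

\textbf{(A)} Let $\J$ be an ideal on a countable set. A family of sets outside $\J$ is \emph{$\J$-almost disjoint} if its pairwise intersections lie in $\J$. It is \emph{$\J$-MAD} if it is maximal with this property. For the ideal $\fin$ of finite sets, Mathias \cite{mathias} proved that no infinite MAD family is analytic. T\"ornquist \cite{toernquist} excluded infinite MAD families from Solovay's model, and Neeman and Norwood \cite{nn} excluded them under $\AD^+$.

Bakke Haga, Schrittesser and T\"ornquist \cite{bst} extended this theory to the iterated Fubini powers $\fin^\alpha$. For these ideals there is no infinite analytic MAD family, no projective one under $\PD$, and none at all under $\AD+V=L(\mathbb R)$. More recently He, Luo and Zhang \cite{hlz}, improving on \cite{st}, derived the non-existence of infinite MAD families from the Ramsey property for $\fin$, $\fin^\alpha$ and the eventually different ideals. On the other hand, some Borel ideals have countably infinite MAD families. The paper \cite{bst} closes with the following problem.

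\begin{question}[{\cite[Question 6.1]{bst}}]\label{q.main}
Can the Borel ideals which have definable MAD families be told apart from the others by a dichotomy theorem?
\end{question}

Horowitz and Shelah \cite{hs} had found an obstruction to such a theorem for maximal independent sets in Borel graphs. The case of ideals was left open.

\medskip

\textbf{(B)} We answer Question~\ref{q.main} by computing the complexity of the problem at the first level of the Borel hierarchy. Codes for $F_\sigma$ ideals are described in Section~\ref{s.notation}.

\begin{theorem}\label{t.complete}
The set of codes for $F_\sigma$ ideals $\J$ such that there is an infinite analytic $\J$-MAD family is $\bS^1_2$-complete.
\end{theorem}

In a dichotomy theorem of descriptive set theory, each of two exclusive alternatives asserts that there is a Borel object with a $\bP^1_1$ property. Both alternatives are then $\bS^1_2$. By Theorem~\ref{t.complete}, the absence of analytic MAD families is not a $\bS^1_2$ property, so no theorem of this form exists, even for $F_\sigma$ ideals. We take this way of refuting a dichotomy from Todor\v cevi\'c and Vidny\'anszky \cite{tv}.

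The conclusion is the same for each of the meanings of ``definable'' considered in \cite{bst}.

\begin{theorem}[$\ZF+\DC$]\label{t.reduction}
For every $\bS^1_2$ set $P\subseteq 2^\omega$ there is a continuous assignment $z\mapsto\J_z$ of codes for proper $F_\sigma$ ideals with the following properties. If $z\in P$, there is an infinite $G_\delta$ $\J_z$-MAD family. If $z\notin P$, then:
\begin{enumerate}
\item In $\ZFC$, no infinite $\J_z$-MAD family is analytic.
\item Under $\PD$, no infinite $\J_z$-MAD family is projective.
\item Under $\AD^+$, in particular under $\AD+V=L(\mathbb R)$, every $\J_z$-MAD family is finite.
\end{enumerate}
\end{theorem}

The first alternative contradicts the 2018 preprint of \cite{bst}, whose Theorem~3.1 asserts non-existence for all $F_\sigma$ ideals. Remark~\ref{r.gap} locates the step which does not carry over from $\fin$. The next theorem does hold for all $F_\sigma$ ideals.

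\begin{theorem}\label{t.structure}
Let $\J$ be an $F_\sigma$ ideal, let $\A$ be an infinite analytic $\J$-MAD family, and let $\I$ be the ideal generated by $\A\cup\J$. Then there is a set $X^*\notin\I$ such that:
\begin{enumerate}
\item $\I\cap\pw(X^*)$ is $F_\sigma$.
\item There is a Borel map $f$ such that $f(X)\in\A$ and $f(X)\cap X\notin\J$ whenever $X\subseteq X^*$ and $X\notin\J$.
\end{enumerate}
\end{theorem}

Maximality of an analytic family is a $\bP^1_2$ property, so counting quantifiers only shows that the set in Theorem~\ref{t.complete} is $\bS^1_3$. Theorem~\ref{t.structure} removes one quantifier.

\medskip

\textbf{(C)} Section~\ref{s.notation} contains the preliminaries. In Section~\ref{s.kernels} we state Main Proposition~\ref{mprop}, which extracts a countable \emph{kernel} from a tree projecting to a MAD family. It yields Theorem~\ref{t.structure}, the upper bound in Theorem~\ref{t.complete}, and non-existence for fragmented ideals. Its proof combines the tree derivative of \cite{toernquist} with forcing by the co-ideal $\I^+$, as in \cite{mathias,bst}.

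Section~\ref{s.summable} constructs a $G_\delta$ MAD family for a summable ideal. Section~\ref{s.reduction} interpolates between summable and fragmented ideals and proves Theorem~\ref{t.reduction}. Section~\ref{s.postscript} lists what remains open.

\section{Notation and Preliminaries}\label{s.notation}

We work in $\ZFC$, except that $\ZF+\DC$ is the base theory wherever $\PD$ or $\AD^+$ is assumed. Our reference for descriptive set theory is \cite{kechris}. Countable ground sets are identified with $\omega$ when convenient. We write $X\subseteq^*Y$ if $X\setminus Y$ is finite.

\subsection{Ideals}
All ideals contain the finite sets, and $\J^+$ is the collection of sets outside $\J$. A \emph{gauge} is a monotone function $\phi\colon\pw(\omega)\to\omega\cup\{\infty\}$ which is finite on finite sets and satisfies
\[
\phi(X)=\sup_n\phi(X\cap n),\qquad \phi(X\cup Y)\le\max\{\phi(X),\phi(Y)\}+1 .
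\]
Then $\fin(\phi)=\{X\mid\phi(X)<\infty\}$ is an $F_\sigma$ ideal. Conversely, every $F_\sigma$ ideal is the finite part of a lower semi-continuous submeasure $\psi$ \cite{mazur}, and $\lceil\log_2\max\{1,\psi\}\rceil$ is a gauge for it. A gauge is determined by its values on finite sets. The gauges thus form a closed subset of $\omega^{[\omega]^{<\omega}}$, which is our space of codes.

If $\A$ is $\J$-MAD and $Y\in\J^+$, then
\[
\A\res Y=\{a\cap Y\mid a\in\A,\ a\cap Y\notin\J\}
\]
is MAD for the ideal $\J\res Y=\J\cap\pw(Y)$. It is analytic or projective if $\A$ is.

\begin{lemma}[$\ZF+\DC$]\label{l.basic}
Let $\J=\fin(\phi)$, let $\A$ be an infinite $\J$-MAD family, and let $\I$ be the ideal generated by $\A\cup\J$.
\begin{enumerate}
\item $X\in\I^+$ if and only if $a\cap X\notin\J$ for infinitely many $a\in\A$.
\item If $X_0\supseteq X_1\supseteq\cdots$ are in $\I^+$, there are distinct $d_0,d_1,\ldots\in\A$ with $d_j\cap X_n\notin\J$ for all $j,n$.
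\item The preorder $(\I^+,\subseteq^*)$ is $\sigma$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $X$ is covered modulo $\J$ by finitely many members of $\A$, then it meets all other members in sets from $\J$. Conversely, suppose only finitely many members meet $X$ in a set from $\J^+$. After they are removed, what is left of $X$ lies in $\J$ by maximality.

(2) Given $d_i$ for $i<j$, choose finite sets $E_n\subseteq X_n\setminus\bigcup_{i<j}d_i$ with $\phi(E_n)\ge n$. By maximality, some $d_j\in\A$ meets $\bigcup_nE_n$ in a set from $\J^+$. It is as required, because $\bigcup_nE_n\subseteq^*X_m$ for every $m$.

(3) It suffices to consider a decreasing sequence $(X_n)$. Take $(d_j)$ as in (2), and let $n\mapsto j(n)$ assume each value infinitely often. Choose finite sets $E_n\subseteq X_n\cap d_{j(n)}$ with $\phi(E_n)\ge n$. Their union is almost contained in every $X_n$, and it belongs to $\I^+$ by (1).
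\end{proof}

\subsection{Trees and small models}
Let $T$ be a tree on $2\times\kappa$. We regard its projection $\pi[T]$ as a subset of $\pw(\omega)$. For a node $u=(u_0,u_1)$, let $\hat u=\{n\mid u_0(n)=1\}$. For $t\in T$, let $T_t$ be the tree of nodes comparable with $t$. Two nodes are \emph{apart} if their first coordinates are incomparable.

A transitive model $M$ of a sufficiently large fragment of $\ZFC$ is \emph{small} if $\pw(\pw(\omega))^M$ is countable.

\begin{fact}\label{f.small}
Let $\J$ be an $F_\sigma$ ideal and let $r$ be a real. Assume one of the following.
\begin{enumerate}
\item There is an infinite analytic $\J$-MAD family.
\item $\PD$ holds and there is an infinite projective $\J$-MAD family.
\item $\AD^+$ holds and there is an infinite $\J$-MAD family.
\end{enumerate}
Then there are a small model $M\ni r$ and a tree $T\in M$ such that $\pi[T]$ is an infinite $\J$-MAD family.
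\end{fact}

In case (1), collapse a countable elementary submodel of a large $V_\theta$. For case (2), under $\PD$ every projective set is the projection of a tree in a small model \cite[Lemma 2.4]{bst}; apply this to the join of the family with $\{r\}$. For case (3), Woodin proved that under $\AD^+$ every true $\bS^2_1$ statement has a Suslin witness (see \cite{steeltrang}). So we may assume that the family is $\pi[T]$ for some tree $T$. The model $L[T,r]$ is small because $\omega_1$ is measurable.

\begin{lemma}\label{l.absolute}
Let $\J=\fin(\phi)$, and let $M$ be a small model containing $\phi$ and $T$. If $\pi[T]$ is an infinite $\J$-MAD family, then this is also true in $M$.
\end{lemma}

\begin{proof}
Almost disjointness passes to subfamilies. Let $X\in\J^+\cap M$. The existence of $a\in\pi[T]$ with $\phi(a\cap X)=\infty$ is equivalent to the ill-foundedness of a tree in $M$, so there is such an $a$ in $\pi[T]^M$. Hence the family is maximal in $M$. If it were finite there, it would cover $\omega$ modulo $\J$, and $\pi[T]$ would be finite.
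\end{proof}

\section{Kernels}\label{s.kernels}

In this section we prove Theorem~\ref{t.structure} and the following result. As in \cite{hrz}, call $\fin(\phi)$ \emph{fragmented} if its ground set has a partition into finite sets $F_i$ such that
\[
\sup_i\phi(X\cap F_i)<\infty\ \Longrightarrow\ \phi(X)<\infty .
\]

\begin{theorem}\label{t.fragmented}
Let $\J=\fin(\phi)$ be fragmented. There is no infinite analytic $\J$-MAD family. Under $\PD$ there is no infinite projective one, and under $\AD^+$ there is no infinite one.
\end{theorem}

For the rest of the section, $\J=\fin(\phi)$ is an $F_\sigma$ ideal, $\A=\pi[T]$ is an infinite $\J$-MAD family, and $\I$ is the ideal generated by $\A\cup\J$.

\begin{definition}
Let $S$ be a subtree of $T$ and let $t\in S$. A set $X$ is \emph{$S$-bounded at $t$} if
\[
\sup\{\phi(X\cap\hat u)\mid u\in S,\ u\sqsupseteq t\}<\infty .
\]
A \emph{kernel} is a pair $(X^*,S)$, where $X^*\in\I^+$ and $S$ is a nonempty countable subtree of $T$, such that no subset of $X^*$ in $\I^+$ is $S$-bounded at any node of $S$.
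\end{definition}

\begin{mprop}\label{mprop}
Every small model $M$ containing $\phi$ and $T$ satisfies that there is a kernel.
\end{mprop}

We prove this in Section~\ref{ss.mprop}, after drawing its consequences.

\subsection{What a kernel gives}

\begin{lemma}\label{l.kernel}
Let $(X^*,S)$ be a kernel.
\begin{enumerate}
\item If $X$ is not $S$-bounded at any node, then for each $t\in S$ there is $a\in\pi[S_t]$ with $a\cap X\notin\J$. For fixed $t$, such an $a$ can be chosen as a Borel function of $X$.
\item For each $t\in S$, infinitely many $a\in\pi[S_t]$ satisfy $a\cap X^*\notin\J$.
\item $S$ has infinitely many nodes which are pairwise apart.
\item A set $X\subseteq X^*$ belongs to $\I$ if and only if it is $S$-bounded at some node.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix an enumeration of $S$. Let $u_0=t$, and let $u_{n+1}$ be the first extension of $u_n$ in $S$ with $\phi(X\cap\hat u_{n+1})>n$. The lengths of these nodes tend to infinity. Let $a$ be the projection of their union.

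(2) Having found $a_0,\dots,a_{n-1}$, apply (1) to $X^*\setminus\bigcup_{i<n}a_i\in\I^+$.

(3) By (2), every node has two extensions which are apart. Iterate this.

(4) A bounded subset of $X^*$ is in $\I$ by the definition of a kernel. If $X$ is bounded at no node, apply (1) to the nodes from (3). This gives infinitely many $a\in\A$ with $a\cap X\notin\J$, so $X\in\I^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.structure}]
Take $T$ on $2\times\omega$. Apply the Main Proposition to the collapse of a countable elementary submodel of a large $V_\theta$. By elementarity there is a kernel $(X^*,S)$ in $V$. For each $t$, being $S$-bounded at $t$ is an $F_\sigma$ property, so (1) follows from Lemma~\ref{l.kernel}(4).

For (2), observe that $\A$ is Borel. Indeed, by maximality, $a\in\A$ if and only if $a\notin\J$ and every $b\in\A$ satisfies $b=a$ or $a\cap b\in\J$. So $\A$ is both analytic and coanalytic.

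For $X\subseteq X^*$ in $\I^+$, define $f(X)$ by Lemma~\ref{l.kernel}(1). For $X\subseteq X^*$ in $\I\setminus\J$, the set $\{a\in\A\mid a\cap X\notin\J\}$ is finite and nonempty. The Lusin--Novikov theorem selects an element of it in a Borel way. Both cases are Borel by (1).
\end{proof}

\begin{corollary}\label{c.upper}
The set in Theorem~\ref{t.complete} is $\bS^1_2$.
\end{corollary}

\begin{proof}
Consider the assertion that there are a set $X^*$, a sequence $(a_n)$, and Borel codes for a family $\mathcal B$ and a map $f$, such that:
\begin{itemize}
\item $\mathcal B$ is $\J$-almost disjoint;
\item the $a_n$ are distinct members of $\mathcal B$ with $a_n\cap X^*\notin\J$;
\item $f(X)\in\mathcal B$ and $f(X)\cap X\notin\J$ for all $X\subseteq X^*$ in $\J^+$.
\end{itemize}
Being a Borel code is $\bP^1_1$, and so are the three conditions. Hence the assertion is $\bS^1_2$ in $\phi$. By Theorem~\ref{t.structure} and its proof, it holds if there is an infinite analytic $\J$-MAD family. Conversely, if it holds, then $\mathcal B\res X^*$ is such a family once $\omega\setminus X^*$ is added to it, in case that set is in $\J^+$.
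\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fragmented}]
Suppose otherwise. By Fact~\ref{f.small}, Lemma~\ref{l.absolute} and the Main Proposition, we may work in a small model which contains $\phi$ and the partition $(F_i)$, and in which there is a kernel $(X^*,S)$. We claim:
\begin{quote}
For all $t,t'\in S$ and $k\in\omega$ there are $u\sqsupseteq t$ and $u'\sqsupseteq t'$ in $S$ with $\phi(\hat u\cap\hat u')\ge k$.
\end{quote}
By Lemma~\ref{l.kernel}(2) there are distinct $d_0,d_1,\ldots\in\pi[S_t]$ with $d_j\cap X^*\notin\J$. Let $n\mapsto j(n)$ assume each value infinitely often. Since $\J$ is fragmented, we can choose distinct indices $i_n$ such that
\[
E_n=d_{j(n)}\cap X^*\cap F_{i_n}\quad\text{satisfies}\quad\phi(E_n)\ge n .
\]
The set $X=\bigcup_nE_n$ is in $\I^+$ by Lemma~\ref{l.basic}(1). So there is $a\in\pi[S_{t'}]$ with $a\cap X\notin\J$. Using fragmentation again, $\phi(a\cap E_n)\ge k$ for some $n$. Sufficiently long nodes on branches of $S_t$ and $S_{t'}$ projecting to $d_{j(n)}$ and $a$ prove the claim.

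Now start with two nodes which are apart, and apply the claim for $k=0,1,2,\ldots$ in turn. This produces distinct $a,a'\in\A$ with $\phi(a\cap a')=\infty$, a contradiction.
\end{proof}

\subsection{Finding a kernel}\label{ss.mprop}

\begin{proof}[Proof of Main Proposition~\ref{mprop}]
By Lemmas~\ref{l.absolute} and~\ref{l.basic}, the preorder $\mathbb P=(\I^+,\subseteq^*)^M$ is $\sigma$-closed in $M$. Since $M$ is small, there is a $\mathbb P$-generic filter $G$ over $M$. In $M[G]$, let $T^0=T$, take intersections at limit stages, and put
\[
T^{\alpha+1}=\{t\in T^\alpha\mid\text{no $X\in G$ is $T^\alpha$-bounded at $t$}\}.
\]
These sets form a decreasing sequence of trees. Let $T^\infty$ be its final value.

We first show that $T^\infty\ne\emptyset$. In $V$, the filter $G$ is a countable subset of $\J^+$. Taking a union of finite sets of increasing gauge, we find $Y\in\J^+$ with $Y\subseteq^*X$ for all $X\in G$. Since $\A$ is maximal in $V$, there is a branch $w$ of $T$ whose projection $a$ satisfies $a\cap Y\notin\J$. Then $\phi(a\cap X)=\infty$ for every $X\in G$. So if $w$ is a branch of $T^\alpha$, it is also a branch of $T^{\alpha+1}$. By induction, $w$ is a branch of $T^\infty$.

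In $M[G]$, a closure argument gives a nonempty countable subtree $S\subseteq T^\infty$ such that for all $t\in S$,
\[
\{\hat u\mid u\in S,\ u\sqsupseteq t\}=\{\hat u\mid u\in T^\infty,\ u\sqsupseteq t\}.
\]
Thus no $X\in G$ is $S$-bounded at a node of $S$. Since $\mathbb P$ is $\sigma$-closed, $S$ belongs to $M$ and is countable there.

Work in $M$. For $t\in S$, let $D_t$ consist of those $X\in\I^+$ such that either $X$ is $S$-bounded at $t$, or no subset of $X$ in $\I^+$ is $S$-bounded at $t$. Each $D_t$ is dense. It is also open, because finite changes do not affect boundedness. Hence $\bigcap_{t\in S}D_t$ is dense. If $X^*\in G$ lies in this intersection, then the second alternative holds at every node, so $(X^*,S)$ is a kernel in $M$.
\end{proof}

\section{A summable ideal}\label{s.summable}

This section supplies the positive instances for the reduction. It makes no use of choice beyond $\DC$.

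\begin{theorem}\label{t.summable}
There are disjoint finite sets $R_0,R_1,\ldots$ with the following property. Let $\mu$ be the measure on $R=\bigcup_jR_j$ which is uniform of total mass $1$ on each $R_j$. Then the ideal $\{X\subseteq R\mid\mu(X)<\infty\}$ has an infinite $G_\delta$ MAD family.
\end{theorem}

A member of the family will be built one \emph{row} $R_j$ at a time. Its \emph{level} is the integer part of the mass it has collected so far. Two members at the same level are kept nearly disjoint by a finite combinatorial lemma. When their levels differ, the member at the lower level has to make room for the other.

\subsection{Sharing a row}

\begin{lemma}\label{l.row}
Let $N$ be a nonempty finite set, let $q(t)\ge2$ be an integer for each $t\in N$, and let $\varepsilon>0$. There are a finite set $Q$ of size at least $1/\varepsilon$, with uniform probability measure $\mu$, and families $\E(t)\subseteq\pw(Q)$ containing $\emptyset$, such that:
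\begin{enumerate}
\item $\mu(E)\le1/q(t)$ for all $E\in\E(t)$.
\item If $t\ne t'$ and $q(t)=q(t')=q$, then all $E\in\E(t)$ and $E'\in\E(t')$ satisfy
$\mu(E\cap E')\le(\mu(E)+\mu(E'))/q+\varepsilon$.
\item For each $t$, every $X\subseteq Q$ has a subset $E\in\E(t)$ with $\mu(E)\ge\mu(X)/q(t)-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\varepsilon/2$ and $B=\lceil2\gamma^{-2}\rceil$. For a large integer $L$, put $D=N\times L$ and $q(t,i)=q(t)$. We need a tournament $\to$ on $D$ with this property: for every $t\in N$ and every $W\subseteq D$ of size at most $B$, some $v\in(\{t\}\times L)\setminus W$ satisfies $w\to v$ for all $w\in W$. As in Erd\H os's argument \cite{erdos}, a random tournament fails with probability at most
\[
|N|\,(|D|+1)^B(1-2^{-B})^{L-B},
\]
which is less than $1$ for large $L$.

Let $Q=\prod_{v\in D}\{0,\dots,q(v)-1\}$ and $H_v=\{x\in Q\mid x(v)=0\}$. Put $E$ into $\E(t)$ if for some $v\in\{t\}\times L$ we have $E\subseteq H_v$ and
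\[
\mu(E\cap H_w)\le\mu(E)/q(w)+\varepsilon\qquad\text{whenever }v\to w .
\]
Item (1) is clear. For (2), let $v$ and $v'$ be witnesses for $E$ and $E'$. They are distinct, so we may assume $v\to v'$. Then $\mu(E\cap E')\le\mu(E\cap H_{v'})\le\mu(E)/q+\varepsilon$.

For (3), let $h_v=1_{H_v}-1/q(v)$. The functions $h_v$ and the products $h_vh_w$, for unordered pairs $v\ne w$, are pairwise orthogonal in $L^2(\mu)$ and have norm at most $1$. By Bessel's inequality, at most $\gamma^{-2}$ of them have inner product with $1_X$ of absolute value greater than $\gamma$. Let $W$ be the set of coordinates which occur in these functions, so $|W|\le B$. Choose $v$ for $t$ and $W$ as above, and let $E=X\cap H_v$. Then $\mu(E)\ge\mu(X)/q(v)-\gamma$. If $v\to w$, then $w\notin W$, and therefore
\[
\mu(E\cap H_w)-\frac{\mu(E)}{q(w)}=\langle1_X,h_vh_w\rangle+\frac{\langle1_X,h_w\rangle}{q(v)}\le2\gamma=\varepsilon .\qedhere
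\]
\end{proof}

\subsection{The family}

Let $q_0=2$ and $q_{k+1}=q_k^{20}$. Given $R_{<j}=\bigcup_{i<j}R_i$, apply Lemma~\ref{l.row} with
\[
N=\pw(R_{<j}),\qquad q(t)=q_{\lfloor\mu(t)\rfloor},\qquad\varepsilon=2^{-j}.
\]
This defines the row $R_j$ and families $\E_j(t)$ for $t\subseteq R_{<j}$. Points of $R_j$ have mass at most $2^{-j}$.

For $a\subseteq R$ write $a_j=a\cap R_j$ and $a\res j=a\cap R_{<j}$. The level of $a$ at row $j$ is $\ell_j(a)=\lfloor\mu(a\res j)\rfloor$. The rows at which $a$ has a given level carry a part of $a$ of mass at most $2$. Define
\[
a^{>k}=\bigcup\{a_j\mid\ell_j(a)>k\},\qquad
\ov_k(a,b)=\sum\{\mu(a_j\cap b_j)\mid\ell_j(a)=k<\ell_j(b)\}.
\]

\begin{lemma}\label{l.family}
There is a compact set $\C\subseteq\pw(R)$ such that $a\in\C$ if and only if
\begin{enumerate}
\item[(i)] $a_j\in\E_j(a\res j)$ for all $j$, and
\item[(ii)] $\ov_k(a,b)\le1/q_k$ for all $k$ and all $b\in\C$.
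\end{enumerate}
\end{lemma}

\begin{proof}
We define $\C_j\subseteq\pw(R_{<j})$ by recursion, with $\C_0=\{\emptyset\}$. A set $t\subseteq R_{<j+1}$ with $\ell_j(t)=k$ belongs to $\C_{j+1}$ if $t\res j\in\C_j$, $t_j\in\E_j(t\res j)$, and
\[
\ov_k(t,u)\le1/q_k\qquad\text{for all $u\in\C_{j+1}$ with $\ell_j(u)>k$.}
\]
Since $k\le j$, this is a legitimate definition by downward recursion on $k$. Let $\C=\{a\mid a\res j\in\C_j\text{ for all }j\}$.

If $t,u\in\C_j$, then $\ov_k(t,u)\le1/q_k$ for every $k$. To see this, take the last row $i<j$ with $\ell_i(t)=k<\ell_i(u)$, if there is one, and use the definition of $\C_{i+1}$. It follows that the members of $\C$ satisfy (i) and (ii). It also follows that $\C_j\subseteq\C_{j+1}$, because adding an empty row creates no overlap. Hence $\C_j\subseteq\C$. So if $a$ satisfies (i) and (ii), then $a\res j\in\C_j$ for all $j$ by induction.
\end{proof}

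\begin{lemma}\label{l.overlap}
If $a,b\in\C$ and $a\res n\ne b\res n$, then for all $k\ge-1$,
\[
\mu\big((a^{>k}\cap b^{>k})\setminus R_{<n}\big)\le12/q_{k+1}+2^{1-n}.
\]
In particular, distinct members of $\C$ meet in a set of finite mass.
\end{lemma}

\begin{proof}
Consider the rows $j\ge n$ at which both levels exceed $k$. Those at which the levels differ contribute at most $\sum_{l>k}2/q_l$, by (ii). If both levels equal $l$, then Lemma~\ref{l.row}(2) gives
$\mu(a_j\cap b_j)\le(\mu(a_j)+\mu(b_j))/q_l+2^{-j}$.
These rows therefore contribute at most $\sum_{l>k}4/q_l+2^{1-n}$. Finally, $\sum_{l>k}6/q_l\le12/q_{k+1}$.
\end{proof}

Maximality rests on the next lemma.

\begin{tlemma}\label{l.thinning}
Suppose $\mu(X)=\infty$ and $\mu(X\cap b)<\infty$ for all $b\in\C$. For all $k,n\in\omega$ there is a finite set $Z\subseteq X\setminus R_{<n}$ such that
\[
\mu(Z)\ge2q_k\qquad\text{and}\qquad\mu(Z\cap b^{>k})\le1/q_k\quad\text{for all }b\in\C .
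\]
\end{tlemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{t.summable}]
Let $\A=\{a\in\C\mid\mu(a)=\infty\}$. This is a $G_\delta$ set, and it is almost disjoint by Lemma~\ref{l.overlap}.

Suppose that $X$ has infinite mass and meets every member of $\A$, hence every member of $\C$, in a set of finite mass. We build a set $a\subseteq X$ in stages. At the start of stage $k$ we have determined $a\res n$ for some $n\ge1$, and $\lfloor\mu(a\res n)\rfloor=k$. At stage $0$ we take $n=1$ and $a_0=\emptyset$.

Let $Z$ be given by the Thinning Lemma for $k$ and $n$. For $j=n,n+1,\ldots$, use Lemma~\ref{l.row}(3) to choose $a_j\subseteq Z\cap R_j$ in $\E_j(a\res j)$ with
\[
\mu(a_j)\ge\mu(Z\cap R_j)/q_k-2^{-j}.
\]
End the stage as soon as the total mass of $a$ reaches $k+1$. This must happen, since $\mu(Z)/q_k-2^{1-n}\ge1$. The new level is exactly $k+1$, because each $a_j$ has mass at most $1/2$.

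The resulting set $a$ satisfies (i). For every $b\in\C$ we have $\ov_k(a,b)\le\mu(Z\cap b^{>k})\le1/q_k$, where $Z$ is the set used at stage $k$. So $a$ satisfies (ii), and $a\in\A$. As $a\subseteq X$, this is a contradiction. Hence $\A$ is maximal.

Finally, each $a\in\A$ satisfies $\mu(a_j)\le1/q_{\ell_j(a)}\to0$. So the complement of finitely many members has infinite mass, and $\A$ is infinite.
\end{proof}

\subsection{The Thinning Lemma}

\begin{proof}[Proof of the Thinning Lemma~\ref{l.thinning}]
Write $q=q_k$. Increase $n$ so that $2^{1-n}\le12q^{-20}$. Then points outside $R_{<n}$ have mass at most $1/(4q)$.

If for some $p\ge n$ every $b\in\C$ satisfies $\mu((X\cap b^{>k})\setminus R_{<p})\le1/q$, then any sufficiently large finite subset of $X\setminus R_{<p}$ works. Otherwise, for each $p\ge n$ choose $c_p\in\C$ with
\[
\mu\big((X\cap c_p^{>k})\setminus R_{<p}\big)>1/q .
\]
By compactness, the $c_p$ converge to some $c\in\C$ along an infinite set $K$ of indices. Since $\mu(X\cap c)<\infty$, for all large $p\in K$ there is a finite set
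\[
Z_p\subseteq(X\cap c_p^{>k})\setminus(c\cup R_{<p})\qquad\text{with}\qquad\frac1{4q}\le\mu(Z_p)\le\frac1{2q}.
\]
Each $Z_p$ is finite and disjoint from $c$. We can therefore choose $K_0\subseteq K$ of size $8q^2$ such that for all $p<p'$ in $K_0$,
\begin{equation}\label{e.sparse}
Z_p\subseteq R_{<p'}\qquad\text{and}\qquad Z_p\cap c_{p'}=\emptyset .
\end{equation}
Let $Z=\bigcup_{p\in K_0}Z_p$. This is a disjoint union, so $\mu(Z)\ge2q$.

Let $b\in\C$. If $p\in K_0$ and $b\res p\ne c_p\res p$, then Lemma~\ref{l.overlap} gives $\mu(Z_p\cap b^{>k})\le24q^{-20}$. If $p<p'$ are in $K_0$ and $b\res p'=c_{p'}\res p'$, then $b\cap Z_p=\emptyset$ by \eqref{e.sparse}. So the bound $24q^{-20}$ holds for all $p\in K_0$, except possibly the largest $p$ with $b\res p=c_p\res p$. Hence
\[
\mu(Z\cap b^{>k})\le\frac1{2q}+8q^2\cdot24q^{-20}\le\frac1q .\qedhere
\]
\end{proof}

\begin{remark}\label{r.gap}
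Claim~3.15 in the preprint of \cite{bst} finds two nodes such that the union of all members through the first is almost disjoint from the union of all members through the second. The argument is correct for $\fin$. For a general submeasure it gives only a uniform bound on the intersections of individual members, and this does not control the two unions. In Theorem~\ref{t.fragmented}, fragmentation is what bridges this gap. Theorem~\ref{t.summable} shows that some hypothesis is needed.
\end{remark}

\section{The reduction}\label{s.reduction}

We now prove Theorem~\ref{t.reduction}, working in $\ZF+\DC$. Fix a nonempty tree $U$ on $2\times2\times\omega$ such that
\[
z\in P\iff(\exists\sigma\in2^\omega)\ U_{z,\sigma}\text{ is well-founded},
\]
where $U_{z,\sigma}=\{u\in\omega^{<\omega}\mid(z\res|u|,\sigma\res|u|,u)\in U\}$.

We place a copy of the ideal from Section~\ref{s.summable} along each branch $\sigma$ of $2^{<\omega}$. We then enlarge the ideal so that this copy survives when $U_{z,\sigma}$ is well-founded. The use of chains, antichains and domination is adapted from the proof that tallness is $\bP^1_2$-complete \cite{bkl,gh}. The recursive definition below is modelled on that of Tsirelson's space \cite{tsirelson}.

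\subsection{The ideals}

Let $\Omega=\bigcup_{s\in2^{<\omega}}\{s\}\times R_{|s|}$, and let $\mu$ be the measure which is uniform of mass $1$ on each row $\{s\}\times R_{|s|}$. The \emph{node} of a point $(s,x)$ is $s$, and its \emph{height} is $|s|$. Let $\Omega_\sigma$ be the set of points whose node is an initial segment of $\sigma$. Let $\Omega^s$ be the set of points whose node extends $s$.

A set $N=\{n_0<n_1<\cdots\}\subseteq\omega$, finite or infinite, divides $\omega$ into the intervals $[0,n_0),[n_0,n_1),\ldots$. The last interval is unbounded if $N$ is finite. An \emph{$N$-piece} of $X\subseteq\Omega$ consists of the points of $X$ whose height lies in one given interval.

\begin{definition}
The pair $(X,N)$ is \emph{$z$-admissible} if one of the following holds.
\begin{enumerate}
\item[(a)] Points in different $N$-pieces of $X$ have incomparable nodes.
\item[(b)] There is $\sigma\in2^\omega$ such that $X\subseteq\Omega_\sigma$, and for every finite $k\le|N|$ there is $u\in U_{z,\sigma}$ of length $k$ with $u(i)\le n_i$ for all $i<k$.
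\end{enumerate}
Let $\K_0=\{X\subseteq\Omega\mid\mu(X)\le1\}$. Let $X\in\K_{m+1}$ if $X$ is a union of two sets from $\K_m$, or if for some $N$ the pair $(X,N)$ is $z$-admissible and all $N$-pieces of $X$ belong to $\K_m$. Put
\[
\phi_z(X)=\min\{m\mid X\in\K_m\},\qquad\J_z=\fin(\phi_z),
\]
where $\min\emptyset=\infty$.
\end{definition}

\begin{lemma}\label{l.gauge}
Each $\phi_z$ is a gauge, and $z\mapsto\phi_z$ is continuous. The ideal $\J_z$ contains all sets of finite mass, and $\Omega\setminus\Omega_\sigma\notin\J_z$ for every $\sigma$.
\end{lemma}

\begin{proof}
By induction, each $\K_m$ is compact and closed under subsets. Indeed, any failure of (a), of (b) for a given $\sigma$, or of the condition on the pieces is witnessed by finite parts of $X$, $N$ and $\sigma$. Moreover $N$ and $\sigma$ range over compact spaces.

A set of finite mass is covered by finitely many rows and a set from $\K_0$, so it lies in some $\K_m$. It follows that $\phi_z$ is a gauge. If all heights in $X$ are less than $n$, we may replace $N$ by $N\cap n$ in the definition. So $\phi_z(X)$ depends only on $z\res n$, which gives continuity.

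All points of one height lie in the same $N$-piece. By induction, a set in $\K_m$ therefore has mass at most $2^m$ at each height. The set $\Omega\setminus\Omega_\sigma$ has mass $2^n-1$ at height $n$.
\end{proof}

\subsection{The two cases}

\begin{lemma}\label{l.yes}
If $U_{z,\sigma}$ is well-founded, then $\J_z\res\Omega_\sigma$ consists exactly of the subsets of $\Omega_\sigma$ of finite mass.
\end{lemma}

\begin{proof}
We show by induction on $m$ that every $X\subseteq\Omega_\sigma$ in $\K_m$ has finite mass. Only one case needs attention: $X$ is infinite, $(X,N)$ is $z$-admissible, and all $N$-pieces of $X$ have finite mass.

If (a) holds, then only one piece is nonempty. If (b) holds, then the branch in (b) must be $\sigma$, because $X$ is infinite. If $N$ were infinite, K\"onig's lemma would give a branch of $U_{z,\sigma}$. So $X$ has only finitely many pieces.
\end{proof}

\begin{lemma}\label{l.no}
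Suppose $z\notin P$ and $\A$ is an infinite $\J_z$-MAD family. Then there is $Y\in\J_z^+$ such that $\J_z\res Y$ is fragmented and $\A\res Y$ is infinite.
\end{lemma}

\begin{proof}
Let $\I$ be the ideal generated by $\A\cup\J_z$. We have $\Omega\in\I^+$, and each $\Omega^s$ is the union of $\Omega^{s0}$, $\Omega^{s1}$ and a finite set. So there is $\sigma$ with $\Omega^{\sigma\res n}\in\I^+$ for all $n$.

Let $Z=\Omega_\sigma$ if $\Omega_\sigma\in\I^+$, and let $Z=\Omega\setminus\Omega_\sigma$ otherwise. In both cases the sets $X_n=Z\cap\Omega^{\sigma\res n}$ are in $\I^+$. By Lemma~\ref{l.basic}(2) there are distinct $d_j\in\A$ with $d_j\cap X_n\notin\J_z$ for all $j,n$.

Since $z\notin P$, the tree $U_{z,\sigma}$ has a branch $y$. Let $i\mapsto j(i)$ assume each value infinitely often. Recursively choose integers $n_0<n_1<\cdots$ and finite sets $F_i\subseteq d_{j(i)}\cap X_{n_i}$ such that $n_i\ge y(i)$, $\phi_z(F_i)\ge i$, and all heights in $F_i$ are less than $n_{i+1}$. Put $Y=\bigcup_iF_i$ and $N=\{n_i\mid i\in\omega\}$. Each $d_j$ meets $Y$ in a set from $\J_z^+$, so $\A\res Y$ is infinite.

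The pair $(Y,N)$ is $z$-admissible. If $Z=\Omega_\sigma$, then (b) holds with $u=y\res k$. Otherwise, the node of a point of $F_i$ has length less than $n_{i+1}$ and is not an initial segment of $\sigma$. The nodes of all later points extend $\sigma\res n_{i+1}$, so (a) holds.

Admissibility passes to subsets, so every $X\subseteq Y$ satisfies
\[
\phi_z(X)\le1+\sup_i\phi_z(X\cap F_i).
\]
Thus $\J_z\res Y$ is fragmented.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.reduction}]
Suppose $z\in P$, and choose $\sigma$ with $U_{z,\sigma}$ well-founded. By Lemma~\ref{l.yes} and Theorem~\ref{t.summable}, the ideal $\J_z\res\Omega_\sigma$ has an infinite $G_\delta$ MAD family. Adding the set $\Omega\setminus\Omega_\sigma$ gives an infinite $G_\delta$ $\J_z$-MAD family.

Suppose $z\notin P$. An infinite $\J_z$-MAD family restricts, by Lemma~\ref{l.no}, to an infinite MAD family for a fragmented ideal. The restriction is analytic or projective if the original family is. Theorem~\ref{t.fragmented} now gives (1)--(3).
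\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.complete}]
The set is $\bS^1_2$ by Corollary~\ref{c.upper}, and it is $\bS^1_2$-hard by Theorem~\ref{t.reduction}.
\end{proof}

\section{Postscript: What remains open}\label{s.postscript}

Our lower bound applies to every class of Borel ideals which contains the $F_\sigma$ ideals. The matching upper bound is proved only for $F_\sigma$ ideals and analytic families. We do not know whether it extends to all Borel ideals.

In each of our examples, either there is a $G_\delta$ MAD family, or determinacy excludes all infinite MAD families. It is natural to ask whether this always happens.

\begin{question}
Assume $\AD^+$. If a Borel ideal $\J$ has an infinite MAD family, must it have an infinite Borel MAD family?
\end{question}

Finally, Theorem~\ref{t.fragmented} relies on Suslin representations. This paper does not settle whether $\AD$ alone excludes infinite MAD families, even for $\fin$.

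\end{document}
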